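\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Towers from a random ordering]{Towers for commuting endomorphisms, from a random ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila and Candela that extends Rokhlin's lemma to commuting endomorphisms. The base of the tower is defined by a single formula from a random ordering of a finite partition, and its measure is estimated by symmetry.
\end{abstract}

\maketitle

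\section{Introduction}

\noindent In what follows $(X,\cX,\mu)$ is a standard probability space. A measurable map $T:X\to X$ that preserves $\mu$ is called an \emph{endomorphism}, and an \emph{automorphism} if it is also invertible. When $B\in\cX$ and no two of the sets $B,T^{-1}B,\ldots,T^{-(n-1)}B$ meet, their union is called an \emph{$n$-tower} for $T$. The basic existence result for towers is Rokhlin's lemma \cite{Rok}, in which \emph{aperiodic} means that the periodic points form a null set.

\begin{theorem}[Rokhlin]\label{thm:Rokh}
An aperiodic automorphism of an atomless standard probability space has, for each positive integer $n$, $n$-towers of measure arbitrarily close to $1$.
\end{theorem}

\noindent This was extended to actions of $\Z^d$ by Conze \cite{Conze} and by Katznelson and Weiss \cite{KW}, and to amenable groups by Ornstein and Weiss \cite{OW}. For a single map, a proof that does not assume invertibility was published by Heinemann and Schmitt \cite{HS}. Avila and Candela \cite{AC} treated several commuting non-invertible maps, and their theorem is the subject of this paper.

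We state it in the notation of \cite{AC}. Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The coordinates of $n\in\Z^d$ are $n(1),\ldots,n(d)$, their product is $\pi(n)$, and an inequality between vectors, strict or not, is meant to hold in every coordinate. A \emph{measure-preserving action} $f$ of $\N_0^d$ is a family of endomorphisms $f_k$, $k\in\N_0^d$, with $f_0=\mathrm{id}$ and $f_{k+\ell}=f_k\circ f_\ell$. It is \emph{free} if
\begin{equation}\label{eq:free}
\mu(\{x\in X: f_k(x)=f_\ell(x)\})=0\quad\textrm{whenever }k\neq\ell.
\end{equation}
Given $n\in\N^d$, a set $B\in\cX$ is the \emph{base of an $n$-tower} if the sets $f_k^{-1}(B)$, $0\leq k<n$, are pairwise disjoint. The tower is their union $B_{(n)}$.

\begin{theorem}[Avila--Candela]\label{thm:main}
Let $f$ be a free measure-preserving action of $\N_0^d$ on an atomless standard probability space. Given any $n\in\N^d$ and $\epsilon>0$, there is an $n$-tower $B_{(n)}$ for $f$ with $\mu(B_{(n)})\geq 1-\epsilon$.
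\end{theorem}

\noindent The proof in \cite{AC} has four stages. A random union of atoms of a fine partition yields a set with two disjoint preimages. Iterating this over all pairs of levels yields a tower of small positive measure. An extremal argument raises the measure to about $2^{-d}$, and a second extremal argument, which merges towers of different heights, raises it to $1-\epsilon$.

We know of no shorter proof of the full theorem in the literature. Ryzhikov \cite[\S 4]{Ryz} recently gave a brief argument for ergodic actions of $\Z^d$; it starts from a tower of positive measure, and it too proceeds by enlarging a nearly extremal tower. Passing to the natural extension is another possible route, but that leaves the invertible case to be proved. The work of Shinko, Weilacher and Yu \cite{SWY} on commuting Borel maps assumes that the maps are bounded-to-one, and builds on the theory for abelian groups.

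The proof in Section \ref{sec:proof} produces the tower in one step. We give each point of $X$ an integer label, and read the labels of the points $f_w(x)$ as $w$ runs over a large box. We put $x$ in $B$ if the least of these labels occurs only once, at a point of the grid of mesh $n$ away from the boundary of the box. Whatever the labels are, $B$ is the base of an $n$-tower. If they come from a random ordering of a fine partition, then for most $x$ the position of the least label is uniformly distributed, so the expected measure of $B$ is close to $1/\pi(n)$. There is no iteration or extremal argument, and no earlier tower theorem is used, not even Theorem \ref{thm:Rokh}.

The ingredients have the following sources. Random choices on the atoms of a fine partition are already made in \cite[Proposition 2.1]{AC}, and a grid with its boundary layer removed appears in the last stage of the proof there. That every free group action can imitate independent labels along orbits is a theorem of Ab\'ert and Weiss \cite{AW}. Selecting the least element of a sliding window under a random order is the \emph{winnowing} or \emph{minimizer} method for sampling strings \cite{SWA,RHHMY}. The variants closest to our rule are those of Edgar \cite{Edgar}, who selects a word according to the position of its least subword, and of Groot Koerkamp and Pibiri \cite{GP}, who reduce that position modulo a fixed integer. The contribution here is the observation that a rule of this kind gives exactly disjoint levels, and thereby all of Theorem \ref{thm:main}.

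Section \ref{sec:apps}, which is not needed for Theorem \ref{thm:main}, contains two further applications of the method. The first concerns the circle group $\T=\R/\Z$. A set $A\subset\T$ is \emph{$(c_1,c_2)$-free} if $c_1x\neq c_2y$ for all $x,y\in A$. For distinct non-zero integers $c_1,c_2$, such sets can have measure arbitrarily close to $1/2$, by \cite[Proposition 1.4]{AC}. We obtain examples of explicitly bounded complexity.

\begin{proposition}\label{prop:circle}
Let $c_1,c_2$ be integers with $0<|c_1|<|c_2|$, and let $N\geq 3$ be odd. Then some $(c_1,c_2)$-free subset of $\T$ of measure at least $1/2-1/N$ is a union of at most $N^4|c_2|^{N-1}$ open intervals.
\end{proposition}

\noindent The second application, Proposition \ref{prop:general}, gives towers of other shapes, for other monoids, and for measures that need not be invariant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

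\noindent Fix $n\in\N^d$ and an integer $L\geq 2$. We use a box $W$ and a grid $I\subset W$, namely
\begin{align*}
W&=\{w\in\N_0^d: w<Ln\},\\
I&=\big\{\big(t_1n(1),\ldots,t_dn(d)\big): t_1,\ldots,t_d\in\{1,\ldots,L-1\}\big\}.
\end{align*}
Thus $|W|=L^d\pi(n)$ and $|I|=(L-1)^d$. A \emph{labelling} is a measurable map $h:X\to\N_0$. To each labelling we associate the measurable set
\begin{equation}\label{eq:base}
B(h)=\bigsqcup_{p\in I}\big\{x\in X:\; h(f_p(x))<h(f_w(x))\textrm{ for all }w\in W\setminus\{p\}\big\}.
\end{equation}

\begin{lemma}\label{lem:disjoint}
For every labelling $h$, the set $B(h)$ is the base of an $n$-tower.
\end{lemma}

\begin{proof}
Suppose that $0\leq k,\ell<n$ are distinct and that $f_k(x)$ and $f_\ell(x)$ both lie in $B(h)$, in the parts of \eqref{eq:base} indexed by $p$ and $q$ respectively. Let $w=q+\ell-k$. For each $j$ we have $n(j)\leq q(j)\leq (L-1)n(j)$ and $|\ell(j)-k(j)|<n(j)$, so $w\in W$. Moreover $w\neq p$, since $w(j)$ is not a multiple of $n(j)$ when $k(j)\neq\ell(j)$. The condition in \eqref{eq:base}, at the point $f_k(x)$, therefore gives
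\[
h(f_{p+k}(x))<h(f_{w+k}(x))=h(f_{q+\ell}(x)).
\]
Exchanging the roles of $(k,p)$ and $(\ell,q)$ gives the reverse strict inequality, a contradiction.
\end{proof}

It remains to choose the labelling. The only fact that we need about the space is that there is a measurable map $\phi:X\to[0,1)$ which is injective on a set $X'$ of measure $1$. This holds because an atomless standard probability space is isomorphic mod $0$ to $[0,1)$ with Lebesgue measure \cite[Theorem 9.4.7]{Bog}.

\begin{lemma}\label{lem:measure}
For every $\delta>0$ there is a labelling $h$ with $\mu(B(h))\geq(1-\delta)\,|I|/|W|$.
\end{lemma}

\begin{proof}
For almost every $x$ the points $f_w(x)$, $w\in W$, lie in $X'$, since $f$ preserves $\mu$, and are distinct, since $f$ is free. The numbers $\phi(f_w(x))$, $w\in W$, are then distinct. Hence, for a large enough $r\in\N$, the set $Y$ of those $x$ for which any two of these numbers differ by at least $1/r$ has measure at least $1-\delta$.

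Let $\sigma$ be a uniformly random permutation of $\{0,\ldots,r-1\}$, and put
\begin{equation}\label{eq:label}
h_\sigma(x)=\sigma\big(\lfloor r\phi(x)\rfloor\big).
\end{equation}
For fixed $x\in Y$ the $|W|$ integers $\lfloor r\phi(f_w(x))\rfloor$ are distinct, so each of them has the least image under $\sigma$ with probability $1/|W|$. Thus $\P_\sigma\big(x\in B(h_\sigma)\big)=|I|/|W|$, and
\[
\E_\sigma\,\mu(B(h_\sigma))=\int_X\P_\sigma\big(x\in B(h_\sigma)\big)\ud\mu(x)\geq(1-\delta)\frac{|I|}{|W|}.
\]
For some $\sigma$ the measure $\mu(B(h_\sigma))$ is at least this average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta>0$ and $L\geq 2$ with $(1-\delta)(1-1/L)^d\geq1-\epsilon$. Take $h$ from Lemma \ref{lem:measure} and let $B=B(h)$. By Lemma \ref{lem:disjoint} the set $B_{(n)}$ is an $n$-tower, and
\[
\mu(B_{(n)})=\pi(n)\,\mu(B)\geq(1-\delta)\frac{\pi(n)\,|I|}{|W|}=(1-\delta)\Big(1-\frac1L\Big)^d\geq1-\epsilon.\qedhere
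\]
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{2-variable equations on the circle group}
For multiplication maps on $\T$ the integer $r$ can be given explicitly, and for a single equation a one-dimensional window suffices. The rule then depends on the parity of the position of the minimum, a device known in connection with shift graphs (see \cite{TW}).

\begin{proof}[Proof of Proposition \ref{prop:circle}]
Let $\phi$ be the usual identification of $\T$ with $[0,1)$, let $r=N^3$, and let $h=h_\sigma$ be as in \eqref{eq:label}. The integers $a_j=c_1^jc_2^{N-1-j}$, $0\leq j<N$, are distinct. Let $A_\sigma$ be the set of $x\in\T$ for which the sequence $\big(h(a_jx)\big)_{0\leq j<N}$ attains its minimum only once, at an odd index.

Suppose that $x,y\in A_\sigma$ satisfy $c_1x=c_2y$, and let $p,q\in\{1,3,\ldots,N-2\}$ be the indices of their respective minima. We have $a_{j+1}x=a_jy$ for $0\leq j\leq N-2$, and $p\neq q+1$ by parity, so
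\[
h(a_px)<h(a_{q+1}x)=h(a_qy)<h(a_{p-1}y)=h(a_px).
\]
This is impossible, so $A_\sigma$ is $(c_1,c_2)$-free.

If $i\neq j$ and $\lfloor r\phi(a_ix)\rfloor=\lfloor r\phi(a_jx)\rfloor$, then $(a_i-a_j)x$ lies within $1/r$ of $0$, which happens on a set of measure $2/r$. The integers $\lfloor r\phi(a_jx)\rfloor$ are therefore distinct outside a set of measure at most $\binom N2\frac2r\leq\frac1N$. Averaging as in Lemma \ref{lem:measure}, we find $\sigma$ such that $A_\sigma$ has measure at least
\[
\Big(1-\frac1N\Big)\frac{N-1}{2N}\geq\frac12-\frac1N.
\]
Finally, at most $Nr|c_2|^{N-1}$ points $x\in\T$ satisfy $ra_jx=0$ for some $j$, and every function $x\mapsto h(a_jx)$ is constant between consecutive such points. Deleting these points from $A_\sigma$ gives the required set.
\end{proof}

\subsection{Other shapes, monoids and measures}
Let $M$ be a submonoid of a countable group $G$. We say that $M$ \emph{contains F\o lner sets} if, for every finite $K\subset G$ and every $\delta>0$, there is a finite non-empty $W\subset M$ with
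\begin{equation}\label{eq:folner}
|\{w\in W: wK\subset W\}|\geq(1-\delta)|W|.
\end{equation}
Examples are $\N_0^d\subset\Z^d$, and $M=G$ with $G$ amenable. A finite set $F$ \emph{tiles} $G$ if $G=\bigsqcup_{c\in C}cF$ for some $C\subset G$. Actions of $M$ satisfy $f_{k\ell}=f_k\circ f_\ell$.

\begin{proposition}\label{prop:general}
Suppose that $M$ contains F\o lner sets and that the finite set $F\subset M$ tiles $G$. Let $f$ be an action of $M$ by Borel maps on a standard Borel space $X$, and let $\mu$ be any Borel probability measure on $X$ satisfying \eqref{eq:free}. Then for every $\epsilon>0$ there is a Borel set $B$ such that the sets $f_k^{-1}(B)$, $k\in F$, are pairwise disjoint and their union has measure at least $1-\epsilon$.
\end{proposition}

\noindent For measure-preserving actions of groups this is due to Ornstein and Weiss \cite{OW}. For versions concerning non-singular actions of groups, see \cite{FL,Sci}.

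\begin{proof}
Choose $\delta\in(0,1)$ with $(1-\delta)^2\geq1-\epsilon$. Take $W$ satisfying \eqref{eq:folner} for $K=F^{-1}FF^{-1}$, and let $I=\{c\in C: cFF^{-1}\subset W\}$, a subset of $W$. If $wK\subset W$ and we write $w=ck$ with $c\in C$ and $k\in F$, then $c\in I$. Hence $|I|\,|F|\geq(1-\delta)|W|$.

Define $B(h)$ by \eqref{eq:base}. For $p,q\in I$ and distinct $k,\ell\in F$, the tiling property gives $pk\neq q\ell$, so $w=q\ell k^{-1}$ lies in $W\setminus\{p\}$. With this $w$, the proof of Lemma \ref{lem:disjoint} shows that the sets $f_k^{-1}(B(h))$, $k\in F$, are pairwise disjoint.

Let $\phi:X\to[0,1)$ be a Borel injection. By \eqref{eq:free}, for $r$ large enough there is a set $Y$ of measure at least $1-\delta$ on which any two of the numbers $\phi(f_v(x))$, $v\in WF$, differ by at least $1/r$. Define $h_\sigma$ by \eqref{eq:label}. For $x\in Y$ and $k\in F$ the integers $\lfloor r\phi(f_{wk}(x))\rfloor$, $w\in W$, are distinct, so $\P_\sigma\big(f_k(x)\in B(h_\sigma)\big)=|I|/|W|$. Summing over $k$ and integrating over $Y$, we get
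\[
\E_\sigma\,\mu\Big(\bigsqcup_{k\in F}f_k^{-1}(B(h_\sigma))\Big)\geq\mu(Y)\,\frac{|I|\,|F|}{|W|}\geq(1-\delta)^2,
\]
and so $B=B(h_\sigma)$ has the required properties for some $\sigma$.
\end{proof}

\end{document}
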